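\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sln}{\mathfrak{sl}_N}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{Colored HOMFLY homology of rational knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the reduced triply-graded HOMFLY homology of every rational knot, colored by any exterior power $\Lambda^j$. It has a basis indexed by $j$-tuples of generators of the uncolored homology. This proves the refined exponential growth conjecture of Gorsky, Gukov and Sto\v{s}i\'c for these knots and colors. For rational two-component links we prove exponential growth and color stability of a totally reduced homology. We also show that Wedrich's complexes for colored rational tangles are minimal.
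\end{abstract}
\maketitle

\section{Introduction and statement of results}

Colored HOMFLY homology \cite{MSV}, \cite{WW} categorifies the HOMFLY polynomials of links whose components are colored by exterior powers $\Lambda^j$. For knots it has a finite-dimensional reduced version, which is the large $N$ limit of reduced colored $\sln$ homology \cite{W2}.

In \cite{W1}, Wedrich represents the $\sln$ invariant of a positive rational tangle with colors $\Lambda^i,\Lambda^j$, $i\geq j$, by a complex of webs called the \emph{colored HOMFLY complex}. His main theorem indexes the terms of this complex by $j$-tuples of intersection points in a planar picture and gives their gradings. It does not say whether these terms cancel, nor what homology results when the tangle is closed. It was offered as evidence for two conjectures, which we recall. We write $\doteq$ for equality up to a monomial factor. As in \cite{W1}, overall grading shifts are ignored.

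\begin{conj}[Color stability; Sto\v{s}i\'c, see \cite{W1}, \cite{GNSSS}]\label{conjA}
For a rational two-component link and fixed $j$, the Poincar\'e series of the $\Lambda^i$-reduced $(\Lambda^i,\Lambda^j)$-colored HOMFLY homologies, $i\geq j$, all arise from a single rational function by substituting $s=q^{i-j}$.
\end{conj}

\begin{conj}[Refined exponential growth; \cite{GGS}, see \cite{W1}]\label{conjB}
The reduced $\Lambda^j$-colored HOMFLY homology of a rational knot or link carries a grading $Q$ such that its Poincar\'e polynomial in $a,Q,t$ is the $j$-th power of the uncolored one.
\end{conj}

Our first result carries the description by $j$-tuples over from the chain groups of tangles to the homology of knots. Let $P_j(K)(a,q,t)$ be the Poincar\'e polynomial of the reduced $\Lambda^j$-colored HOMFLY homology of $K$, with coefficients in $\C$.

\begin{thm}\label{thmA}
Let $K$ be a rational knot of determinant $p$. There are a set $G$ with $p$ elements, monomials $m_g$ in $a,q,t$ for $g\in G$, and a function $B\colon G\times G\to\mathbb{Z}$, such that for every $j\geq 1$
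\begin{equation}\label{tuples}
P_j(K)\doteq\sum_{(g_1,\dots,g_j)\in G^j} m_{g_1}\cdots m_{g_j}\; q^{\sum_{r<r'}B(g_r,g_{r'})}.
\end{equation}
For every $N\geq 2j$, the reduced $\Lambda^j$-colored $\sln$ homology of $K$ has dimension $p^j$, and its Poincar\'e polynomial is obtained by setting $a=q^N$.
\end{thm}

Formula \eqref{knotformula} below computes $P_j(K)$ from a continued fraction for $K$. The case $j=1$ identifies $G$ with a basis of the uncolored homology. Defining the $Q$-degree of a tuple as the $q$-degree of $m_{g_1}\cdots m_{g_j}$, we obtain:

\begin{cor}\label{corA}
Conjecture \ref{conjB} holds for all rational knots. In particular, \[P_j(K)(a,1,t)\doteq P_1(K)(a,1,t)^j.\]
\end{cor}

The reduced HOMFLY homology of a link is infinite-dimensional, so Conjecture \ref{conjB} has to be read for a finite version. We use the \emph{totally reduced} homology $\widetilde H$, which is reduced on the $\Lambda^i$-colored component and, by a Koszul complex, on the other one as well (Definition \ref{reddef}). An invariant of this kind was anticipated in \cite[\S2]{SW}.

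\begin{thm}\label{thmB}
Let $L$ be an oriented rational two-component link of determinant $p>0$. There are a set $G$ with $2p$ elements, monomials $m_g$ in $a,s,q,t$, and a function $B\colon G\times G\to\mathbb{Z}$ with the following property. Whenever $1\leq j\leq i\leq N-j$, the totally reduced $(\Lambda^i,\Lambda^j)$-colored $\sln$ homology of $L$ has Poincar\'e polynomial, up to a monomial, equal to the right side of \eqref{tuples} at $a=q^N$, $s=q^{i-j}$.
\end{thm}

Thus totally reduced homology stabilizes in $N$, and its large $N$ limit satisfies both conjectures. We do not prove Conjecture \ref{conjA} in its original form, in which only one component is reduced.

Finally, no term counted in the main theorem of \cite{W1} is redundant.

\begin{thm}\label{thmC}
For $1\leq j\leq i\leq N-j$, the colored HOMFLY complex of a positive rational tangle is minimal: no entry of its differential between two shifted basic webs is an isomorphism.
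\end{thm}

The proofs do not compute any differential. The twist rules of \cite{W1} bound the dimension of a link homology from above, and a deformation bounds it from below. For reduced homology the two bounds are far apart; for the uncolored trefoil they are $2N-1$ and $3$. Our main observation is that they coincide after reducing at a \emph{second} base point. For a knot, the second reduction only contributes an exterior algebra, which can be divided out.

\subsection*{Earlier work}
Rasmussen \cite{Ra1} determined the uncolored homology of rational links. Wedrich \cite{W2} proved that colored homology of any knot grows at least exponentially, and our lower bound adapts his argument. Exponential growth, in a doubly-graded form, was proved for positive torus knots by Conners \cite{Co}. The colored homology of two-strand torus knots is studied by Wang \cite{Wa1}, \cite{Wa3} and Xu \cite{Xu}. These are the only non-trivial torus knots that are rational, and we know of no earlier computation for all colors that covers other rational knots.

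The shape of \eqref{tuples} is the one predicted by the knots-quivers correspondence \cite{KRSS}. For the colored HOMFLY \emph{polynomials} of rational links that correspondence is a theorem of Sto\v{s}i\'c and Wedrich \cite{SW}; see also \cite{H1}. Section \ref{tuplesec} adapts their manipulations so as to retain the homological variable. Minimal complexes were found by Wang \cite{Wa2} for colored two-strand braids and by Higgins \cite{H2} for uncolored rational tangles. Unlike Theorem \ref{thmC}, those results also describe the differentials. The device of closing a web together with one crossing comes from the Hopf link example in \cite{W1} and is also used in \cite{Wa3}. Reduction at several base points appears, for color $\Lambda^1$, in \cite{Ra2} and \cite{BLS}.

\subsection*{Structure of this paper}
Section \ref{review} introduces totally reduced homology and proves the lower bound. Section \ref{closing} proves the matching upper bound and Theorem \ref{thmC}. Section \ref{tuplesec} deduces Theorems \ref{thmA} and \ref{thmB} and works out an example.

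\section{Reduced and totally reduced colored homology}\label{review}

\subsection{Colored complexes and base points}\label{facts}
We use the foam construction of colored $\sln$ homology \cite{QR}, \cite{RoW}, \cite{ETW}. An edge colored by $\Lambda^m$ is said to have label $m$. The equivariant ground ring $\Bbbk$ consists of the complex symmetric polynomials in $N$ variables of degree $q^2$. A diagram $D$ of a link or closed knotted web has a bounded complex $C(D)$ of finitely generated graded free $\Bbbk$-modules, whose differential raises the $t$-degree by one. Specializing the $N$ variables to a multiset $\Sigma\subset\C$ gives a complex $C_\Sigma(D)$. For $\Sigma=\{0,\dots,0\}$ this is the undeformed complex $C_0(D)$.

A base point on an edge with label $m$ makes $C(D)$ a complex of modules over
\[A=H^*_{U(N)}(\Gr(m,N))=\Sym(\X)\otimes\Sym(\Y),\qquad |\X|=m,\quad |\Y|=N-m,\]
where $\Bbbk=\Sym(\X\cup\Y)$. We call $\X$ the alphabet of the base point. The chain groups are free over $A$. Indeed, they are finite and free over $\Bbbk$, hence maximal Cohen--Macaulay over the polynomial ring $A$. Maps given by foams supported away from the base points commute with these actions.

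We need the following standard facts.
\begin{enumerate}
\item[(F1)] The actions of a symmetric polynomial at two points of a strand, on opposite sides of a crossing, are homotopic. The homotopy is given by foams supported near the crossing \cite{RW}, \cite{HRW2}.
\item[(F2)] Normalize the positive crossing of strands labelled $m,n$ to lie in homological degrees $0,\dots,\min(m,n)$, with the term in degree $0$ unshifted. Then, up to local homotopy equivalence, a vertex slides through a crossing without shift. A positive crossing of the two legs $m,n$ of a vertex can be removed at the cost of a shift $q^{mn}$. A positive curl with label $m$ can be removed at the cost of a shift $t^mq^{-m(N-m+1)}$. See \cite{Wu}, \cite{QR}, \cite{HRW1}.
\item[(F3)] The complex of the mirror image of $D$ is $\Bbbk$-dual to $C(D)$ up to shift, compatibly with base point actions.
\end{enumerate}

\subsection{Reduction at one and at two base points}
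From now on $1\leq j\leq i\leq N-j$. Diagrams carry a first base point with label $i$, alphabet $\X$ and ring $A$, and a second base point with label $j$ and alphabet $\X'$. On a two-component link the base points lie on different components. On a knot, $i=j$. We abbreviate
\[\theta=t^{-1},\qquad z=q^2,\qquad (x)_n=\prod_{r=1}^n(1+xz^r).\]
The symbols $\qb{n}{k}$ and $\qb{n}{d}$, for a vector $d$ with $|d|=n$, denote Gaussian binomials and multinomials in $z$, with constant term $1$.

\begin{defi}\label{reddef}
The \emph{reduced complex} is $\overline C(D)=C(D)\otimes_A\C$, where elements of positive degree act on $\C$ by zero. The \emph{totally reduced complex} $\widetilde C(D)$ is the Koszul complex of the elementary symmetric polynomials $e_1(\X'),\dots,e_j(\X')$ acting on $\overline C(D)$. Its $r$-th Koszul generator has degree $\theta z^r$. We write $\overline H,\widetilde H$ for the homologies and $\overline P,\widetilde P$ for their Poincar\'e polynomials.
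\end{defi}

For knots, $\overline H$ is the reduced homology of \cite{W2}, up to shift.

\begin{lem}\label{koszul}
Up to shift, $\widetilde H$ is an invariant of the colored link with its ordered components. Mirroring inverts the variables of $\overline P$ and $\widetilde P$. For a knot,
\[\widetilde P=(\theta)_j\,\overline P.\]
\end{lem}
\begin{proof}
Let $\phi_1,\dots,\phi_n,\phi_1',\dots,\phi_n'$ be commuting chain endomorphisms of a complex. Suppose $\phi_r$ and $\phi_r'$ are homotopic by a homotopy that commutes with all $2n$ maps. Then the two Koszul complexes are isomorphic. To see this, replace one map at a time. The Koszul complex is the cone of $\phi_r$ on the Koszul complex of the remaining maps, and there $\phi_r$ is still homotopic to $\phi_r'$.

By freeness, $\widetilde C$ is quasi-isomorphic to the Koszul complex of all $e_r(\X)$, $e_r(\Y)$, $e_r(\X')$ on $C$. The $e_r(\Y)$ are polynomials in the $e_r(\X)$ over $\Bbbk$. So (F1) and the previous paragraph allow us to move either base point through a crossing. Reidemeister moves can then be performed away from the base points, which proves invariance. The statement on mirrors follows from (F3), because $A$ is a Frobenius extension of $\Bbbk$ and Koszul complexes are self-dual.

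On a knot, move the second base point next to the first. Then every $e_r(\X')$ acts on $\overline C$ by zero, so $\widetilde C$ is the tensor product of $\overline C$ with an exterior algebra.
\end{proof}

\subsection{A lower bound}
We use the decomposition theorem of Rose and Wedrich, in the chain-level form in which it is proved in \cite[Theorem 1 and \S4]{RW}. For its compatibility with module structures see also \cite[\S\S2.3--2.4]{W2}.

\begin{thm}[Rose--Wedrich]\label{RWthm}
Let $D$ be a link diagram and let $\Sigma$ consist of distinct numbers $\lambda_r$ with multiplicities $N_r$. Then $C_\Sigma(D)$ is homotopy equivalent to a direct sum with one summand for each way of assigning to every component a submultiset of $\Sigma$ whose size is its label. The summand is the tensor product over $r$ of the undeformed $\mathfrak{sl}_{N_r}$ complexes of $D$, relabelled by the multiplicities of $\lambda_r$ in the assigned submultisets.
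\end{thm}

The equivalence is given by foams that split each facet into parallel facets, one for each $\lambda_r$. It therefore commutes with base point actions: the alphabet of a base point becomes the union of the alphabets in the tensor factors, the $r$-th one translated by $\lambda_r$.

\begin{prop}\label{lower}
For every knot or two-component link $L$,
\[\dim\widetilde H(L)\geq(2\det L)^j.\]
\end{prop}
\begin{proof}
Let $S=A[y_1,\dots,y_j]$ with $y_r$ of degree $z^r$, and let $\mathcal K$ be the Koszul complex of the maps $e_r(\X')-y_r$ on $C(D)\otimes_A S$. It is a bounded complex of finitely generated graded free $S$-modules, and its fibre at the origin is $\widetilde C(D)$. Hence $\mathcal K$ is homotopy equivalent to a free complex of total rank $\dim\widetilde H(L)$. This number bounds the dimension of the homology of every fibre of $\mathcal K$.

Choose distinct numbers $\lambda_1,\dots,\lambda_{N-j}$ and consider the fibre at
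\[\X=\{\lambda_1,\dots,\lambda_i\},\quad \Y=\{\lambda_1,\dots,\lambda_j,\lambda_{i+1},\dots,\lambda_{N-j}\},\quad y_r=e_r(\lambda_1,\dots,\lambda_j).\]
In $\Sigma=\X\cup\Y$ we have $N_r=2$ for $r\leq j$ and $N_r=1$ otherwise. Take the summand in Theorem \ref{RWthm} that assigns $\{\lambda_1,\dots,\lambda_i\}$ to the component of the first base point and $\{\lambda_1,\dots,\lambda_j\}$ to that of the second. It is the tensor product of $j$ copies of the uncolored $\mathfrak{sl}_2$ complex of $L$ and of $\mathfrak{sl}_1$ complexes, which have one-dimensional homology. Specializing $A$ replaces each $\mathfrak{sl}_2$ complex by its reduced version.

On this summand $\X'=\{x_1',\dots,x_j'\}$, where $x_r'-\lambda_r$ is the nilpotent operator of the second base point on the $r$-th factor. The $\lambda_r$ are distinct, so the Jacobian of $(e_1,\dots,e_j)$ at $(\lambda_1,\dots,\lambda_j)$ is invertible. Hence the sequences $(e_r(\X')-y_r)_r$ and $(x'_r-\lambda_r)_r$ differ by an invertible matrix over the local ring at this point, and their Koszul complexes are isomorphic.

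The fibre thus has as a summand the $j$-th tensor power of the totally reduced uncolored $\mathfrak{sl}_2$ complex of $L$. The graded Euler characteristic of that complex is $1-q^2$ times the Jones polynomial, up to sign and a monomial. At $q=\sqrt{-1}$ it has absolute value $2\det L$, so the homology has at least this dimension.
\end{proof}

\begin{rem}
For a knot and large $N$, Proposition \ref{lower} also follows from Lemma \ref{koszul} and \cite[Theorems 2 and 4]{W2}. This case suffices for \eqref{tuples} and Corollary \ref{corA}.
\end{rem}

\section{Closing the colored HOMFLY complex}\label{closing}

\subsection{Rational tangles and twist rules}
We follow \cite[\S3]{W1}. A positive rational tangle is obtained from two vertical strands by a sequence of top twists $T$ and right twists $R$. We index it by a pair $(x,y)$, starting from $(0,1)$, with
\[T(x,y)=(x+y,y),\qquad R(x,y)=(x,x+y).\]
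The south-west end is incoming and has label $i$, and the other strand has label $j$. There are six types of boundary data. Each type has \emph{basic webs} $X_0,\dots,X_j$, where $X_k$ stands for $UP[i,j,k]$, $UPs[i,j,k]$, and so on. The two vertical strands are the web $X_0$ of type $UP$ or $OP$.

The twelve twist rules of \cite{W1} can be written as two. Put $v=as^{-1}q^{-2j}$ and attach a triple to each type:
\[\begin{array}{c|cccccc}
\text{type}&UP&UPs&OP&OPs&RI&RIs\\ \hline
(u_1,u_2,u_3)&(1,s,v)&(s,1,v)&(1,v,s)&(s,v,1)&(v,s,1)&(v,1,s)
\end{array}\]
Then $T$ changes the type by exchanging $u_1$ and $u_2$, and $R$ by exchanging $u_2$ and $u_3$.

\begin{prop}[{\cite[\S3.3]{W1}}]\label{twist}
Let $X_k$ have type $(u_1,u_2,u_3)$, and set $a=q^N$, $s=q^{i-j}$. Up to a shift independent of $k$, the undeformed complexes of $TX_k$ and $RX_k$ are homotopy equivalent to complexes of basic webs whose terms are
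\begin{align}
TX_k:&\quad\sum_{h\geq k}\theta^hu_1^hu_2^k\,q^{k^2+h}\qb{h}{k}X_h,\label{Trule}\\
RX_k:&\quad\sum_{h\leq k}\theta^hu_3^hu_2^k\,q^{k^2-2kh+2jh+h}\qb{j-h}{k-h}X_h.\label{Rrule}
\end{align}
\end{prop}

The derivation in \cite{W1} needs only the inequalities $j\leq i\leq N-j$. It applies to any categorical skew Howe action, in particular to the foam 2-category of \cite{QR}.

The colored HOMFLY complex of a tangle $\tau$ results from applying these equivalences termwise. Let $c_\tau(k,l)$ be the coefficient of $X_k$ that the rules produce for $j=k+l$, with $a$ and $s$ kept as variables. These coefficients are what the main theorem of \cite{W1} describes geometrically. If $\tau$ has index $(x,y)$, the binomial theorem and induction give
\begin{equation}\label{count}
c_\tau(k,l)\big|_{a=s=q=t=1}=x^ky^l.
\end{equation}

We close a tangle by joining its two western ends and its two eastern ends. The closure of the tangle $(x,y)$ has determinant $x$. The base points are placed at the two southern ends, outside the tangle.

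\begin{lem}\label{present}
Up to mirror image, a non-trivial oriented colored rational knot or link is the closure of $T\tau$ for a positive rational tangle $\tau$. Here $\tau$ has type $UP$ for a knot and type $UPs$ for a link.
\end{lem}
\begin{proof}
The link is the closure of a tangle $(p,r)$ with $0<r<p$. The rotations by $\pi$ about the coordinate axes preserve a rational tangle up to isotopy \cite{KL}, preserve the way of closing, and permute the ends transitively. So we may assume that the south-west end is incoming with label $i$.

If the eastern ends point downwards, add a negative right twist. This does not change the closure, and it gives the mirror image of the tangle $(p,p-r)$ with all ends pointing upwards. After mirroring if necessary, we thus have a tangle $(p,r)$ with $0<r<p$ and upward ends. It is $T\tau$ for $\tau=(p-r,r)$. Its type is $UP$ if it closes to a link and $UPs$ if it closes to a knot.
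\end{proof}

\subsection{The closure of a twisted basic web}
Let $l=j-k$. Read from bottom to top, the web $UPs[i,j,k]$ starts with strands $(i,j)$. It splits $j$ into $(k,l)$, merges $(i,k)$, splits $i+k$ into $(j,i-l)$, and merges $(i-l,l)$. For $i=j$ it coincides with $UP[j,j,k]$. Let $\Gamma_k$ be the closure of $T\,UPs[i,j,k]$, and define
\begin{equation}\label{kappa}
\kappa(k,l)=\theta^ks^{2k}q^{2k^2+k}\qb{j}{k}\,(\theta s^2z^k)_l\,(\theta a^2s^{-2}z^{-j-k})_k .
\end{equation}

\begin{prop}\label{closure}
Up to a monomial independent of $k$, $\widetilde P(\Gamma_k)$ equals $\kappa(k,l)$ at $a=q^N$, $s=q^{i-j}$. In particular, $\dim\widetilde H(\Gamma_k)=2^j\binom jk$.
\end{prop}
\begin{proof}
\emph{Step 1: removing the crossing.} We use (F2). Slide the vertex that merges $(i-l,l)$ through the crossing. The $j$-strand now crosses the $(i-l)$-strand and then the $l$-strand. The first of these crossings is between the legs of a vertex, and removing it costs $q^{j(i-l)}$.

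Next slide the vertex that splits $j$ into $(k,l)$ backwards along the closing arc and through the remaining crossing. This produces a curl with label $l$. Once the curl is removed, the last crossing is between the legs $k,l$ of that vertex. The total shift is
\[q^{j(i-l)}\cdot t^lq^{-l(N-l+1)}\cdot q^{kl}=t^lq^{ij-l(N+1)}.\]

What remains is a planar theta web, in which an edge labelled $i+k$ splits into three edges labelled $i-l,l,k$ that merge again. Call their alphabets $\mathbb D,\U,\V$. Then $\X=\mathbb D\cup\U$ and $\X'=\U\cup\V$. By (F1), moving the base points out of the way of these moves does not change their action on homology.

The undeformed state space of the theta web is the cohomology of the variety of flags in $\C^N$ with subquotients of dimensions $i-l,l,k,N-i-k$, with its grading centered at zero \cite{RoW}. So $C_0(\Gamma_k)$ has homology in a single homological degree, and this homology is free over $H^*(\Gr(i,N))$, as are the chain groups. It follows that $\overline H(\Gamma_k)$ lies in a single homological degree and is a shift of the module
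\[M=H^*(\Gr(l,i))\otimes H^*(\Gr(k,N-i)),\]
with tautological alphabets $\U$ and $\V$. Omitting the factor $q^{-i(N-i)}$, the shift of $1\in M$ is
\begin{equation}\label{shift}
t^lq^{ij-l(N+1)-l(i-l)-k(N-i-k)}=t^jq^{j^2-j(N+1)}\cdot\theta^kq^{2k(i-j)+2k^2+k}.
\end{equation}

\emph{Step 2: the second reduction.} Since $\overline H(\Gamma_k)$ lies in one homological degree, $\widetilde H(\Gamma_k)$ is the Koszul homology of the $e_r(\U\cup\V)$ on $M$. The ring $M$ is the quotient of $\Sym(\U)\otimes\Sym(\V)$ by the regular sequence of complete symmetric polynomials
\begin{equation}\label{rels}
h_r(\U)\quad(i-l<r\leq i),\qquad h_r(\V)\quad(N-i-k<r\leq N-i).
\end{equation}
The elements $e_1(\U\cup\V),\dots,e_j(\U\cup\V)$ form another regular sequence in the same ring, with quotient $H^*(\Gr(k,j))$. By symmetry of $\mathrm{Tor}$, we may instead compute the Koszul homology of \eqref{rels} on $H^*(\Gr(k,j))$.

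In this ring $h_r(\U)=\pm e_r(\V)$ vanishes for $r>k$, and $h_r(\V)=\pm e_r(\U)$ vanishes for $r>l$. Our standing inequalities say exactly that $i-l\geq k$ and $N-i-k\geq l$. Hence all the elements \eqref{rels} act by zero, and the Koszul homology has Poincar\'e polynomial
\[\qb jk\,(\theta z^{i-l})_l\,(\theta z^{N-i-k})_k.\]
Together with \eqref{shift}, this gives \eqref{kappa}.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{mainthm}
Let $\tau$ be a positive rational tangle of type $UPs$, or of type $UP$ with $i=j$. Let $L$ be the closure of $T\tau$. Then $\dim\widetilde H(L)=(2\det L)^j$, and
\begin{equation}\label{mainformula}
\widetilde P(L)\doteq\sum_{k+l=j}\kappa(k,l)\,c_\tau(k,l)\qquad\text{at } a=q^N,\ s=q^{i-j}.
\end{equation}
\end{thm}
\begin{proof}
Let $Z$ be any bounded complex of basic webs that is homotopy equivalent to the undeformed complex of $\tau$. The equivalence is supported away from the base points. So we may substitute $Z$ for $\tau$ in the diagram of $L$ and then form the totally reduced complex. The result is filtered by the homological degree in $Z$. In the associated spectral sequence, which converges to $\widetilde H(L)$, the first page has one shifted copy of $\widetilde H(\Gamma_k)$ for each term $X_k$ of $Z$. If $Z$ has $n_k$ such terms, Proposition \ref{closure} gives
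\begin{equation}\label{upper}
\dim\widetilde H(L)\leq 2^j\sum_k\binom jk n_k .
\end{equation}

Now let $Z$ be the colored HOMFLY complex and let $\tau$ have index $(x,y)$. By \eqref{count}, the first page has dimension $2^j(x+y)^j=(2\det L)^j$. By Proposition \ref{lower}, so does the limit. The spectral sequence therefore degenerates, and the Poincar\'e polynomial of its first page is the right side of \eqref{mainformula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Suppose that the colored HOMFLY complex of $\tau$ has an invertible entry. Gaussian elimination gives a homotopy equivalent complex with two terms removed. Since $T$ and $R$ act on the triples by the two adjacent transpositions, there is a word $w$ in $T,R$ such that $w\tau$ has type $UPs$. Apply the rules for $w$ termwise to the smaller complex.

The rules have non-negative coefficients and send every basic web to a non-empty sum. We thus obtain a complex for $w\tau$ whose numbers $n_k$ are at most those in \eqref{count}, with at least one strict inequality. By \eqref{upper}, the closure $L$ of $Tw\tau$ has $\dim\widetilde H(L)<(2\det L)^j$. This contradicts Proposition \ref{lower}.
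\end{proof}

\section{Tuples of generators}\label{tuplesec}

It remains to bring \eqref{mainformula} into the form \eqref{tuples} and, for knots, to divide it by $(\theta)_j$. In this section $a,s,q,t$ are independent variables.

\subsection{Quiver sums}
A \emph{quadratic monomial} in some integer variables is a monomial in $a,s,q,t$ in which the exponents of $a,s,t$ are integral linear forms, and the exponent of $q$ is an integral polynomial of degree at most two without constant term. For example, $v^k$ is a quadratic monomial in $j,k$.

\begin{defi}
A function $f$ of $n_1,\dots,n_r\geq0$ is a \emph{quiver sum} if there are finite sets $G_1,\dots,G_r$ and a quadratic monomial $\mu$ such that
\[f(n_1,\dots,n_r)=\sum_{d^\nu\in\mathbb N^{G_\nu},\ |d^\nu|=n_\nu}\mu(d^1,\dots,d^r)\prod_{\nu=1}^r\qb{n_\nu}{d^\nu}.\]
\end{defi}

We will use the $q$-binomial theorem and the product rule
\begin{equation}\label{qbin}
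(x)_n=\sum_r x^rq^{r^2+r}\qb nr,\qquad (x)_{m+n}=(x)_m(xz^m)_n .
\end{equation}

\begin{lem}\label{ops}
The following operations preserve quiver sums:
\begin{enumerate}
\item[(a)] multiplying by a quadratic monomial in the arguments;
\item[(b)] replacing an argument by a sum of two new arguments;
\item[(c)] passing from $f(n_1,n_2,\dots)$ to $\sum_{n_1+n_2=n}\qb n{n_1}f(n_1,n_2,\dots)$;
\item[(d)] multiplying by $(x)_{n_1}$, where $x$ is a fixed monomial times $q$ raised to an integral linear form in the arguments;
\item[(e)] inverting $a,s,q,t$.
\end{enumerate}
Every quiver sum $f(j)$ in one argument has the form of the right side of \eqref{tuples}.
\end{lem}
\begin{proof}
Part (a) is clear, and (c) replaces $G_1,G_2$ by their disjoint union. Order each index set. By MacMahon's formula, $\qb nd$ is the sum of $z^{\mathrm{inv}(w)}$ over the words $w$ with content $d$, where $\mathrm{inv}$ counts inversions. Cutting words in two gives
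\[\qb{n+n'}{d}=\sum_{e+e'=d,\ |e|=n}z^{\sum_{g>g'}e_ge'_{g'}}\qb ne\qb{n'}{e'},\]
which proves (b). By \eqref{qbin}, (d) is a composite of (b), (a) and (c). For (e), inverting $q$ changes a Gaussian multinomial by a quadratic monomial.

For the last claim, let $m_g$ be the value of $\mu$ on the basis vector $g$. There is a symmetric integer matrix $B_0$ such that
\[\mu(d)=\prod_g m_g^{d_g}\cdot q^{\sum_gB_0(g,g)\binom{d_g}2+\sum_{g<g'}B_0(g,g')d_gd_{g'}}.\]
Put $B(g,g')=B_0(g,g')+2$ for $g>g'$ and $B(g,g')=B_0(g,g')$ otherwise, and apply MacMahon's formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemmas \ref{koszul} and \ref{present}, we may assume that $L$ is as in Theorem \ref{mainthm}. For the trivial tangle, $c_\tau(k,l)=\delta_{k,0}$ is a quiver sum. Each of the rules \eqref{Trule} and \eqref{Rrule} acts on $c_\tau$ by (b), (a) and (c), so every $c_\tau$ is a quiver sum. By (a), (d) and (c), the right side of \eqref{mainformula} is a quiver sum in $j$. It therefore has the form \eqref{tuples}. Taking $j=1$ and setting all variables to $1$ shows that $|G|=2p$.
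\end{proof}

\subsection{Dividing out the exterior algebra}
The next lemma is a version, with the variable $t$ retained, of the argument used for knots in \cite[\S4]{SW}.

\begin{lem}\label{divide}
Let $\tau$ be a positive rational tangle of type $(u_1,u_2,u_3)$. If $u_1=1$, then $c_\tau(k,l)/(\theta)_k$ is a quiver sum. If $u_3=1$, then $c_\tau(k,l)/(\theta)_l$ is a quiver sum.
\end{lem}
\begin{proof}
The trivial tangle has $u_1=1$ and satisfies the claim. Cut the sequence of twists that builds $\tau$ at all stages where $u_2\neq1$. A piece that starts with $u_1=1$ is $R$, or $T$ twice, or $T$ followed by $R$. A piece that starts with $u_3=1$ is one of these with $T$ and $R$ exchanged. We show that each piece preserves the claim.

Replace $k,h$ by $j-k,j-h$ in \eqref{Trule}, invert all variables, and reverse the triple. The result is \eqref{Rrule}, up to a quadratic monomial in $j$. Inverting the variables also changes $(\theta)_n$ only by a quadratic monomial. By Lemma \ref{ops}, it suffices to treat the three pieces that start with $u_1=1$.

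So let $c(k,l)=(\theta)_kf(k,l)$ with $f$ a quiver sum. We write $c'(h,m)$, with $h+m=j$, for the coefficients after the piece, and $*$ for a quadratic monomial in $h$, $m$ and the summation indices. We need the identity
\begin{equation}\label{key}
\sum_r\theta^rq^{r^2+r}\qb mr\qb{h+r}k=\sum_b\theta^bq^{b^2+b}\qb h{k-b}\qb mb(\theta z^k)_{m-b}.
\end{equation}
To prove it, insert $\qb{h+r}k=\sum_bz^{(r-b)(k-b)}\qb h{k-b}\qb rb$, use $\qb mr\qb rb=\qb mb\qb{m-b}{r-b}$, and sum over $r-b$ by \eqref{qbin}.

\textbf{Case $R$.} The entry $1$ stays in first place. By \eqref{Rrule} and \eqref{qbin},
\[c'(h,m)=(\theta)_h\sum_n*\,\qb mn(\theta z^h)_n\,f(h+n,m-n).\]

\textbf{Case $T$ twice.} The entry $1$ returns to first place. Applying \eqref{Trule} twice gives
\[c'(h,m)=\sum_k*\;c(k,j-k)\sum_r\theta^rq^{r^2+r}\qb hr\qb rk .\]
By \eqref{key} with $(0,h)$ in place of $(h,m)$, the inner sum is $\theta^kq^{k^2+k}\qb hk(\theta z^k)_{h-k}$. Hence
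\[c'(h,m)=(\theta)_h\sum_k*\,\qb hk f\bigl(k,(h-k)+m\bigr).\]

\textbf{Case $T$ followed by $R$.} The entry $1$ moves to third place. Writing $h+r$ for the index of the intermediate web, we get
\[c'(h,m)=\sum_k*\;c(k,j-k)\sum_r\theta^rq^{r^2+r}\qb mr\qb{h+r}k .\]
Apply \eqref{key} and put $e=k-b$. Since $(\theta)_k(\theta z^k)_{m-b}=(\theta)_{m+e}=(\theta)_m(\theta z^m)_e$, we obtain
\[c'(h,m)=(\theta)_m\sum_{e,b}*\,\qb he\qb mb(\theta z^m)_e\,f\bigl(e+b,(h-e)+(m-b)\bigr).\]

In each case the last sum is a quiver sum in $(h,m)$ by Lemma \ref{ops}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The unknot is trivial. By Lemmas \ref{koszul} and \ref{present}, we may assume that $K$ is the closure of $T\tau$ with $\tau$ of type $UP$, so that $u_1=1$. Here $i=j$ and $s=1$, so the factor $(\theta s^2z^k)_l$ of $\kappa(k,l)$ equals $(\theta)_j/(\theta)_k$. Define
\begin{equation}\label{knotformula}
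F_j(a,q,t)=\sum_{k+l=j}\theta^kq^{2k^2+k}\qb jk\,(\theta a^2z^{-j-k})_k\;\frac{c_\tau(k,l)|_{s=1}}{(\theta)_k}.
\end{equation}
Theorem \ref{mainthm} and Lemma \ref{koszul} show, for all $N\geq2j$, that $\overline P(K)\doteq F_j(q^N,q,t)$ and $\dim\overline H(K)=p^j$. By Lemmas \ref{divide} and \ref{ops}, $F_j$ is a quiver sum in $j$. It therefore has the form \eqref{tuples}, with $|G|=F_1(1,1,1)=p$.

It remains to pass to HOMFLY homology. By \cite[Theorem 2]{W2}, with the three gradings named accordingly, $P_j(K)$ is a Laurent polynomial and $\overline P(K)\doteq P_j(K)(q^N,q,t)$ for all large $N$. Rescale $P_j(K)$ and $F_j$ so that their lowest monomials, in the lexicographic order on $(\deg_a,\deg_q,\deg_t)$, equal $1$. For large $N$ these monomials remain the lowest ones after setting $a=q^N$. So the two polynomials agree at $a=q^N$ for all large $N$, and hence are equal.
\end{proof}

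\begin{rem}
The grading $Q$ of Corollary \ref{corA} involves no choice of basis. Rational knots have thin uncolored homology \cite{Ra1}, which in our conventions means that $\deg_q+2\deg_a+2\deg_t$ is the same for all $m_g$. So $Q=-2\deg_a-2\deg_t$ up to an overall shift.
\end{rem}

\subsection{Example}
The figure-eight knot is the closure of $T\tau$, where $\tau$ arises from the trivial tangle of type $OP$ by two top twists and then a right twist. After the top twists the coefficients are $(\theta qv)^k(\theta)_k$. Applying \eqref{Rrule} and \eqref{knotformula} gives
\[P_j(4_1)\doteq\sum_{k+n\leq j}\theta^{2k}q^{k^2+2k+2jk+n^2}(\theta qa^2z^{-2j})^{k+n}\qb jk\qb{j-k}n(\theta a^2z^{-j-k})_k(\theta z^k)_n .\]
For $j=1$ this is the known polynomial $a^{-2}t^2+q^{-2}t+1+q^2t^{-1}+a^2t^{-2}$, up to a monomial. For $j=2$ we find $25$ generators:
\begin{align*}
P_2(4_1)\doteq{}&a^{-4}q^4t^4+a^{-2}(1+q^2)(q^{-2}t^3+t^2+q^4t)\\
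&+q^{-6}t^2+(q^{-4}+q^{-2})t+(q^{-2}+3+q^2)+(q^2+q^4)t^{-1}+q^6t^{-2}\\
&+a^2(1+q^{-2})(q^2t^{-3}+t^{-2}+q^{-4}t^{-1})+a^4q^{-4}t^{-4}.
\end{align*}
This polynomial is unchanged when all variables are inverted, as amphichirality requires. At $q=1$ it is the square of the uncolored one.

\begin{thebibliography}{GNSSS}
\bibitem[BLS]{BLS} J. Baldwin, A. Levine, S. Sarkar, \emph{Khovanov homology and knot Floer homology for pointed links}, J. Knot Theory Ramifications 26 (2017).
\bibitem[Co]{Co} L. Conners, \emph{Doubly-graded exponential growth of colored torus knot homology}, arXiv:2512.20597.
\bibitem[ETW]{ETW} M. Ehrig, D. Tubbenhauer, P. Wedrich, \emph{Functoriality of colored link homologies}, Proc. Lond. Math. Soc. 117 (2018).
\bibitem[GGS]{GGS} E. Gorsky, S. Gukov, M. Sto\v{s}i\'c, \emph{Quadruply-graded colored homology of knots}, arXiv:1304.3481.
\bibitem[GNSSS]{GNSSS} S. Gukov, S. Nawata, I. Saberi, M. Sto\v{s}i\'c, P. Su{\l}kowski, \emph{Sequencing BPS spectra}, arXiv:1512.07883.
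\bibitem[H1]{H1} J. Higgins, \emph{A geometric approach to the links-quivers correspondence I, II}, arXiv:2603.01303, arXiv:2603.01312.
\bibitem[H2]{H2} J. Higgins, \emph{Minimal $\sln$ complexes of rational tangles via the Fukaya category}, arXiv:2610.20558.
\bibitem[HRW1]{HRW1} M. Hogancamp, D. Rose, P. Wedrich, \emph{A skein relation for singular Soergel bimodules}, arXiv:2107.08117.
\bibitem[HRW2]{HRW2} M. Hogancamp, D. Rose, P. Wedrich, \emph{Link splitting deformation of colored Khovanov--Rozansky homology}, arXiv:2107.09590.
\bibitem[KL]{KL} L. Kauffman, S. Lambropoulou, \emph{On the classification of rational tangles}, Adv. in Appl. Math. 33 (2004).
\bibitem[KRSS]{KRSS} P. Kucharski, M. Reineke, M. Sto\v{s}i\'c, P. Su{\l}kowski, \emph{Knots-quivers correspondence}, Adv. Theor. Math. Phys. 23 (2019).
\bibitem[MSV]{MSV} M. Mackaay, M. Sto\v{s}i\'c, P. Vaz, \emph{The 1,2-coloured HOMFLY-PT link homology}, arXiv:0809.0193.
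\bibitem[QR]{QR} H. Queffelec, D. Rose, \emph{The $\mathfrak{sl}_n$ foam 2-category: a combinatorial formulation of Khovanov--Rozansky homology via categorical skew Howe duality}, Adv. Math. 302 (2016).
\bibitem[Ra1]{Ra1} J. Rasmussen, \emph{Khovanov--Rozansky homology of two-bridge knots and links}, Duke Math. J. 136 (2007).
\bibitem[Ra2]{Ra2} J. Rasmussen, \emph{Some differentials on Khovanov--Rozansky homology}, Geom. Topol. 19 (2015).
\bibitem[RoW]{RoW} L.-H. Robert, E. Wagner, \emph{A closed formula for the evaluation of foams}, Quantum Topol. 11 (2020).
\bibitem[RW]{RW} D. Rose, P. Wedrich, \emph{Deformations of colored $\sln$ link homologies via foams}, Geom. Topol. 20 (2016); arXiv:1501.02567.
\bibitem[SW]{SW} M. Sto\v{s}i\'c, P. Wedrich, \emph{Rational links and DT invariants of quivers}, arXiv:1711.03333.
\bibitem[Wa1]{Wa1} J. Wang, \emph{Colored $\mathfrak{sl}(N)$ homology and $SU(N)$ representations}, arXiv:2211.08409.
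\bibitem[Wa2]{Wa2} J. Wang, \emph{The minimal Rickard complexes of braids on two strands}, arXiv:2510.13764.
\bibitem[Wa3]{Wa3} J. Wang, \emph{Link homology and loop homology}, arXiv:2604.25174.
\bibitem[WW]{WW} B. Webster, G. Williamson, \emph{A geometric construction of colored HOMFLYPT homology}, Geom. Topol. 21 (2017).
\bibitem[W1]{W1} P. Wedrich, \emph{Categorified $\sln$ invariants of colored rational tangles}, Algebr. Geom. Topol. 16 (2016); arXiv:1404.2736.
\bibitem[W2]{W2} P. Wedrich, \emph{Exponential growth of colored HOMFLY-PT homology}, Adv. Math. 353 (2019); arXiv:1602.02769.
\bibitem[Wu]{Wu} H. Wu, \emph{A colored $\mathfrak{sl}(N)$-homology for links in $S^3$}, arXiv:0907.0695.
\bibitem[Xu]{Xu} Y. Xu, \emph{Colored HOMFLY homology for positive two-strand torus knots}, arXiv:2611.35424.
\end{thebibliography}

\end{document}
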